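\documentclass[reqno]{amsart}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
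\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sOp}{sOp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A Feigin--Frenkel theorem for super opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that super opers arise from $N=1$ SUSY affine vertex algebras at the critical level, with a Kazama--Suzuki coset taking the place of the center. For the pairs $\mathfrak{sl}_{n+1}\supset\mathfrak{gl}_n$ and $\mathfrak{so}_{m+1}\supset\mathfrak{so}_m$, the critical coset is the chiral Clifford algebra of the space of super opers for a dual Lie superalgebra. The isomorphism comes from a free field realization whose critical limit is the super Miura transformation.

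We also determine the corresponding branching law for all critical Weyl modules. Each multiplicity space is a bundle of irreducible spinor modules over a space of monodromy-free opers, and the higher cohomology vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Frenkel identified the center $\fz(\fg)$ of an affine vertex algebra at the critical level with the functions on opers for the Langlands dual Lie algebra $\check\fg$ \cite{FF,Fre}. Their proof embeds the center into free fields, describes the image by screening operators, and recognizes the embedding as the Miura transformation. Frenkel and Gaitsgory extended the theorem to Weyl modules $\V_\lambda$, whose endomorphisms are the functions on a space $\Op^\lambda_{\check\fg}$ of monodromy-free opers \cite{FG10}.

Both sides have supersymmetric versions. Zeitlin defined super opers for Lie superalgebras with a principal $\mathfrak{osp}_{1|2}$ \cite{Zei}. Iwane \cite{Iwa} constructed Wakimoto realizations and screening operators for the SUSY affine vertex algebras $V^\kappa_{N=1}(\fg)$, and found that the realization degenerates at the critical value $\kappa=0$. He asked whether free fields, screening operators, $W$-algebras and opers remain tied together in the supersymmetric setting.

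The obvious guess fails: for a simple Lie algebra $\fg$, the center of $V^0_{N=1}(\fg)$ consists of scalars and nilpotents (Proposition~\ref{prp:nil}). We prove that the whole picture is restored when $\fg$ is replaced by a pair $\fg\supset\fh$ and the center by a coset. The dual object is then a Lie superalgebra $\fs$ with even part $\check\fg\oplus\check\fh$. We treat the following pairs of groups.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
G & H & \fs & d_1,\dots,d_r\\ \hline
PGL_{n+1} & GL_n & \mathfrak{sl}_{n+1|n} & 1,1,2,2,\dots,n,n\\
SO_{2n+1} & SO_{2n} & \mathfrak{osp}_{2n|2n} & 1,2,\dots,2n-1,\ n\\
SO_{2n+2} & SO_{2n+1} & \mathfrak{osp}_{2n+2|2n} & 1,2,\dots,2n,\ n
\end{array}
\end{equation}
Write $\fg=\fh\oplus\fp$ and $r=\dim\fp$, and let $\cF(\fp)$ be the free fermion algebra on $\fp$. With the level $k$ measured from the critical one, put
\[
  K^k=\bigl(V^k(\fg)\otimes\cF(\fp)\bigr)^{\fh[t]}.
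\]
For $k\ne0$ this is the Kazama--Suzuki coset \cite{KS}, that is, the commutant of $V^k_{N=1}(\fh)$ in $V^k_{N=1}(\fg)$. Our object is $K^0$.

The space of super opers for $\fs$ on the formal superdisc has the opers for $\check\fg\oplus\check\fh$ as its even part. It has $r$ odd coordinate fields, of weights $d_a+\frac12$. Their Poisson brackets give a pairing with values in functions on opers. Let $\Cl(\fs)$ be the chiral Clifford algebra of this pairing (Definition~\ref{dfn:Cl}).

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thmA}
For every pair in \eqref{eq:table} there is an isomorphism of graded vertex superalgebras
\[
  K^0\simeq\Cl(\fs).
\]
The center of $K^0$ is $\fz(\fg)\otimes\fz(\fh)$. On the center, this is the Feigin--Frenkel isomorphism, up to the involution $-w_0$ on each factor.
\end{mainthm}

The isomorphism is obtained from free fields. Let $\Pi^k$ be the boson--fermion system on a Cartan subalgebra of $\fg\oplus\fh$, and let $S_1,\dots,S_r$ be the screening operators of the odd simple roots of $\fs$.

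\begin{mainthm}[Theorems~\ref{thm:flat}, \ref{thm:screening} and \ref{thm:main}]\label{thmB}
The family $K^k$ is flat at $k=0$. There is a homomorphism $\mu_k\colon K^k\to\Pi^k$, injective for generic $k$ and for $k=0$. For generic $k$ its image is $\bigcap_i\ker S_i$. For $k=0$ it is the super Miura transformation.
\end{mainthm}

The third result is the counterpart of the Frenkel--Gaitsgory theorem. Let $E_\mu$ be the irreducible $H$-module of highest weight $\mu$.

\begin{mainthm}[Theorem~\ref{thm:branching}]\label{thmC}
Let $\lambda$ and $\mu$ be dominant weights of $G$ and $H$. At the critical level, the space
\[
  \Hom_{\widehat\fh}\bigl(\V_\mu,\V_\lambda\otimes\cF(\fp)\bigr)
\]
is a free module over $\Fun(\Op^\lambda_{\check\fg}\times\Op^\mu_{\check\fh})$, and each of its fibers is an irreducible $\Cl(\fs)$-module. Moreover,
\[
  H^i\bigl(\fh[t],\fh;E_\mu^*\otimes\V_\lambda\otimes\cF(\fp)\bigr)=0\qquad(i>0).
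\]
\end{mainthm}

Thus every pair of monodromy-free opers of these types occurs with exactly one spinor module as its multiplicity space. The vanishing is not automatic: already the critical vacuum module has self-extensions in every degree \cite{FT}.

We now describe the closest earlier work. For $\fg=\mathfrak{sl}_2$, the algebra $\Cl(\fs)$ is, up to a central current, the one that Adamovi\'c used to study critical modules \cite{Ada}. At generic level, Theorem~\ref{thmB} identifies $K^k$ with the principal SUSY $W$-algebra of $\fs$. In type $A$ this is Ito's conjecture, proved by Creutzig, Kovalchuk, Linshaw, Song and Suh through a universal two-parameter algebra \cite{CKLSS}. The orthogonal cosets were related to orthosymplectic higher spin symmetry in \cite{CHR}. For us the generic isomorphism is only a step. We need it inside a free field algebra that is regular at $k=0$, so we prove it in that form. The critical level is studied for affine Lie superalgebras in \cite{AFN} and for Feigin--Semikhatov duality in \cite{CDS}.

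The assignment $(G,H)\mapsto\fs$ is known from the Satake equivalences of \cite{BFGT,BFT} and from relative Langlands duality \cite{BZSV}. Theorems~\ref{thmA} and \ref{thmC} can be read as a form of that duality for affine Lie algebras at the critical level. From the same circle of ideas we borrow the principle that the colors of a spherical variety index odd weights on the dual side \cite{SW}. Here each color produces a screening operator. The proof of Theorem~\ref{thmC} adapts the renormalized central operators of \cite{BD,FG04}.

Super opers also exist for $\mathfrak{osp}_{2n\pm1|2n}$ and for general $D(2,1;\alpha)$. We do not treat these.

\subsection*{Organization}
Section~2 introduces the cosets and super opers. Section~3 proves flatness. Section~4 constructs $\mu_k$ from chiral differential operators on $G$, and Section~5 finds its screening operators. Theorem~\ref{thmA} is proved in Section~6 and Theorem~\ref{thmC} in Section~7.

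\subsection*{Global notation and terminology}
\begin{itemize}
\item $\Fun(X)$ is the algebra of functions on $X$, and $\cJ X$ is the arc space of $X$. A dominant morphism of affine spaces induces an injection on functions on arcs.
\item $\ch$ is the character for the conformal weight, counted without signs. We put $(x)_\infty=\prod_{j\ge0}(1-xq^j)$ and $(x,y,\dots)_\infty=(x)_\infty(y)_\infty\cdots$.
\item $R=\C[[k]]$, and ``generic $k$'' means over the fraction field of $R$.
\item For a Lie algebra $\fa$, we put $\fa_{<0}=t^{-1}\fa[t^{-1}]$, and $\kappa_c(\fa)$ is $-\frac12$ times its Killing form.
\end{itemize}

\section{Preliminaries: cosets and super opers}

\subsection{The cosets}
We first explain why the center is not the right object. At $\kappa=0$, the algebra $V^0_{N=1}(\fg)$ of \cite{Iwa} is the level zero affine vertex superalgebra of $\fg\otimes\C[\theta]$, where $\theta$ is odd.

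\begin{prp}\label{prp:nil}
For a simple Lie algebra $\fg$, every central element of $V^0_{N=1}(\fg)$ of positive weight is nilpotent.
\end{prp}

\begin{proof}
The algebra is graded by the number $p$ of odd generators. A central element with $p=0$ is central in the ordinary affine vertex algebra at the noncritical level zero, so it is a scalar. A nonzero vector of degree $p$ has weight at least $p^2/(2\dim\fg)$. Under taking powers, both degree and weight grow linearly. Hence homogeneous central elements with $p>0$ are nilpotent.
\end{proof}

From now on $(G,H)$ is one of the pairs \eqref{eq:table}. Put $(x,y)=\tr xy$ on $\mathfrak{sl}_{n+1}$ and $(x,y)=\frac12\tr xy$ on $\mathfrak{so}_{m+1}$. Then $\fp=\fh^\perp$ is $\C^n\oplus(\C^n)^*$ or $\C^m$, the group $H$ embeds in $SO(\fp)$, and $r=\rk\fg+\rk\fh$.

Let $V^k(\fa)$ be the affine vertex algebra at level $\kappa_c(\fa)+k(\,,)$. The fermion bilinears give $\widehat\fh$ the level $\kappa_c(\fh)-\kappa_c(\fg)$ on $\cF(\fp)$. So $V^k(\fh)$ maps diagonally to $V^k(\fg)\otimes\cF(\fp)$, and $K^k$ is its commutant. Let $K^R$ be the commutant over $R$. It is a saturated submodule, and hence
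\begin{equation}\label{eq:semicont}
  K^R/kK^R\subset K^0 .
\end{equation}

Put $\fd=\fg\oplus\fh$, with the form $\langle\,,\rangle=(\,,)_\fg-(\,,)_\fh$. Let $B=NT$ be a Borel subgroup of $G\times H$. Let $\varepsilon_i$ and $\delta_j$ be the standard cocharacters of $G$ and $H$. We define $\alpha_1,\dots,\alpha_r\in\ft$, for the three rows of \eqref{eq:table}, as
\begin{equation}\label{eq:roots}
\begin{aligned}
&\varepsilon_1-\delta_1,\ \delta_1-\varepsilon_2,\ \dots,\ \varepsilon_n-\delta_n,\ \delta_n-\varepsilon_{n+1};\\
&\varepsilon_1-\delta_1,\ \delta_1-\varepsilon_2,\ \dots,\ \varepsilon_n-\delta_n,\ \varepsilon_n+\delta_n;\\
&\varepsilon_1-\delta_1,\ \delta_1-\varepsilon_2,\ \dots,\ \delta_n-\varepsilon_{n+1},\ \delta_n+\varepsilon_{n+1}.
\end{aligned}
\end{equation}
These primitive cocharacters play two roles. The classical branching law from $G$ to $H$ is multiplicity free, and it is given by the interlacing inequalities $\alpha_i\ge0$. Also, with respect to $\langle\,,\rangle$, the $\alpha_i$ form a system of odd isotropic simple roots of $\fs$. We use this to identify $\ft$ with a Cartan subalgebra of $\fs$ and with its dual.

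\subsection{Super opers}
Let $\fb_\fs=\ft\oplus\fn_\fs$ be the Borel subalgebra defined by \eqref{eq:roots}, and let $f$ be the sum of the negative simple root vectors. Put $Z=(z,\theta)$ and $D=\partial_\theta+\theta\partial_z$. A \emph{super oper} on the formal superdisc is an operator
\[
  \nabla=D+f+b(Z),
\]
with $b$ an odd $\fb_\fs$-valued superfield, up to gauge transformations with values in $\exp\fn_\fs$ \cite{Zei}. The gauge action is free and has a linear slice. So $\cP=\Fun(\sOp_\fs)$ is a free differential superalgebra. Each $l$-dimensional summand of $\fs$ under the principal $\mathfrak{sl}_2$ gives one generator of the same parity and of weight $(l+1)/2$.

The even generators $w_1,\dots,w_r$ have as weights the degrees $e_1,\dots,e_r$ of the basic invariants of $\fd$. By the Clebsch--Gordan rule, the odd generators $\xi_1,\dots,\xi_r$ have weights $d_a+\frac12$, with $d_a$ as in \eqref{eq:table}. Therefore
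\[
  \ch\cP=\chi(q):=\prod_{a=1}^r\frac{(-q^{d_a+1/2})_\infty}{(q^{e_a})_\infty}.
\]

Restriction to $\ft$-valued $b(Z)$ is the \emph{super Miura transformation}. Let $\cI\subset\cP$ be the ideal generated by the odd elements. The map $\nabla\mapsto\nabla^2|_{\theta=0}$ gives a homomorphism $\Fun(\Op_{\fs_0})\to\cP/\cI$. Its composition with the super Miura transformation is the ordinary Miura transformation, which is injective. Comparing characters, we get $\cP/\cI=\Fun(\Op_{\fs_0})$.

The Drinfeld--Sokolov bracket makes $\cP$ a Poisson vertex superalgebra. It induces a pairing on the conormal module $\cI/\cI^2$ with values in $(\cP/\cI)[\lambda]$.

\begin{dfn}\label{dfn:Cl}
$\Cl(\fs)$ is the vertex superalgebra generated by the central subalgebra $\cP/\cI$ and its odd differential module $\cI/\cI^2$, with this pairing as the $\lambda$-bracket:
\[
  [\xi_a{}_\lambda\,\xi_b]=\{\xi_a{}_\lambda\,\xi_b\}\bmod\cI .
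\]
\end{dfn}

Ordered monomials span $\Cl(\fs)$, so $\ch\Cl(\fs)\le\chi$ coefficientwise.

We will use the standard description of the Poisson tensor for opers or super opers on the punctured disc. A covector at $\nabla$ is a section $s$ of the adjoint bundle with $\nabla s$ in the Borel subalgebra, taken modulo sections of the nilradical. The Poisson tensor is $s\mapsto\nabla s$. Its kernel is thus the finite-dimensional space of horizontal sections. At the oper $w_a=\xi_a=0$, the bracket of $\xi_a$ and $\xi_b$ is $C_{ab}\lambda^{d_a+d_b}$ for some constants $C_{ab}$. Since the kernel is finite-dimensional,
\begin{equation}\label{eq:nondeg}
  \det(C_{ab})\neq0 .
\end{equation}

\subsection{SUSY $W$-algebras}
Let $\Pi^k$ be generated by bosons $j(x)$ and fermions $\psi(x)$, for $x\in\ft$, with
\[
  [j(x)_\lambda j(y)]=k\langle x,y\rangle\lambda,\qquad[\psi(x)_\lambda\psi(y)]=\langle x,y\rangle .
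\]
The screening operators are
\[
  S_i=\oint\psi(\alpha_i)(z)\,e^{\int j(\alpha_i)}(z)\,dz .
\]
Let $\overline\Pi^R$ be the $R$-form generated by $j(x)$ and $\bar\psi(x)=k^{1/2}\psi(x)$. This is the boson--fermion system in the normalization of \cite{Iwa}. Its fiber at $k=0$ is the algebra of functions of a $\ft$-valued odd superfield.

\begin{fct}\label{fct:W}
Let $W$ be the principal SUSY $W$-algebra of $\fs$ at shifted level $1/k$.
\begin{enumerate}
\item \cite{MRS} $W$ is the zeroth cohomology of a complex freely generated by superfields indexed by $\fb_\fs^*$ and ghosts indexed by $\fn_\fs^*$. On the generators, the differential is that of the gauge action on $k^{-1}D+f+b$.
\item \cite{Son,GSS} For generic $k$, the Miura map, which kills the non-Cartan generators, identifies $W$ with $\bigcap_i\ker S_i$.
\end{enumerate}
\end{fct}

\begin{lem}\label{lem:lift}
For generic $k$, the space $\bigcap_i\ker S_i$ has character $\chi$. The super Miura transform of any element of $\cP$ is the value at $k=0$ of an element of $\overline\Pi^R\cap\bigcap_i\ker S_i$.
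\end{lem}

\begin{proof}
Multiply the currents by $k$, and replace $f$ by its conjugate $f/k$. The complex becomes a complex of free $R$-modules, of finite rank in each weight. At $k=0$ it is the Chevalley--Eilenberg complex of the gauge action on the operators $\nabla$. This action is free, so the cohomology is $\cP$, placed in degree zero. Hence the cohomology over $R$ is free and reduces to $\cP$. Now apply the Miura map.
\end{proof}

\section{The coset at the critical level}

In this section we show that \eqref{eq:semicont} is an equality. We compute the generic character, and then bound $K^0$ by invariant theory.

\subsection{The generic character}
\begin{lem}\label{lem:char}
For generic $k$ we have $\ch K^k=\chi$.
\end{lem}

\begin{proof}
At generic level, $V^k(\fg)\otimes\cF(\fp)$ is a direct sum of Weyl modules for $\widehat\fh$. Its $\fh_{<0}$-coinvariants are $S(\fp_{<0})\otimes\cF(\fp)$. So $\ch K^k$ is the average over the compact form of $H$ of
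\[
  \prod_{\omega}\frac{(-q^{1/2}z^\omega)_\infty}{(qz^\omega)_\infty},
\]
where $\omega$ runs over the weights of $\fp$.

For $GL_n$ we use the following case of the $q$-Morris identity \cite{Hab}:
\[
  \int_{U(n)}\prod_i\frac{(x_i,q/x_i)_\infty}{(ax_i,bq/x_i)_\infty}=\prod_{j=1}^n\frac{(aq^j,bq^j)_\infty}{(q^j,abq^j)_\infty}.
\]
Taking $x_i=-q^{1/2}z_i$ and $a=b=-q^{1/2}$ gives $\chi$.

For the orthogonal groups we use Gustafson's integral \cite{Gus} with coupling parameter $q$:
\[
  I(a_1,\dots,a_4):=\frac{1}{2^nn!}\,\mathrm{CT}\prod_{i<j}(1-z_i^{\pm1}z_j^{\pm1})\prod_i\frac{(z_i^{\pm2})_\infty}{\prod_s(a_sz_i^{\pm1})_\infty}
  =\prod_{j=0}^{n-1}\frac{(a_1a_2a_3a_4q^{n+j-1})_\infty}{(q^{j+1})_\infty\prod_{s<s'}(a_sa_{s'}q^j)_\infty}.
\]
Here $\mathrm{CT}$ is the constant term, and products run over all choices of signs. Since $(x^2)_\infty=(x,-x,q^{1/2}x,-q^{1/2}x)_\infty$, the averages for $SO_{2n}$ and $SO_{2n+1}$ are
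\[
  2I(1,-1,q^{1/2},q)\qquad\text{and}\qquad\frac{(-q^{1/2})_\infty}{(q)_\infty}\,I(q,-1,q^{1/2},q).
\]
The same identity reduces these products to
\[
  \frac{(-q^{n+1/2})_\infty\prod_{j=1}^{2n-1}(-q^{j+1/2})_\infty}{(q^n)_\infty\prod_{j=1}^{n-1}(q^{2j})_\infty\prod_{j=1}^{n}(q^{2j})_\infty}
  \qquad\text{and}\qquad
  \frac{(-q^{n+1/2})_\infty\prod_{j=1}^{2n}(-q^{j+1/2})_\infty}{(q^{n+1})_\infty\prod_{j=1}^{n}(q^{2j})_\infty^2}.
\]
Each equals the corresponding $\chi$.
\end{proof}

\subsection{Covariants}
By Knop \cite{Kno}, $\Fun(\fg)^H=\Fun(\fg)^G\otimes\Fun(\fh)^H$. Let $\fc$ be its spectrum, which is the quotient of $\ft$ by the Weyl group. Write $x=A+u$ with $A\in\fh$ and $u\in\fp$. We define $H$-equivariant maps $c_a\colon\fg\to\fp$ of degrees $d_a$ as follows.
\begin{itemize}
\item For $GL_n$: $(\ad A)^ju^\pm$ with $0\le j<n$, where $u^\pm$ are the two components of $u$.
\item For $SO_{2n}$: $A^ju$ with $0\le j\le2n-2$, and $*(A^{\wedge(n-1)}\wedge u)$.
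\item For $SO_{2n+1}$: $A^ju$ with $0\le j\le2n-1$, and $*(A^{\wedge n})$.
\end{itemize}
Put $\Delta=\det(c_1,\dots,c_r)\in\Fun(\fc)$.

Let $\fc^\circ\subset\fc$ be the locus where $A$ has simple spectrum on $\fp$. Over it we may take $A$ diagonal and write
\[
  u=\sum_{j=1}^n(u_j^+v_j^++u_j^-v_j^-)+u_0v_0
\]
in a weight basis. The last term occurs only for $SO_{2n+1}$. Then $A$, $p_j=u_j^+u_j^-$ and $u_0$ are \'etale coordinates on $\fc^\circ$. By the Vandermonde determinant, the $c_a$ are obtained from the vectors
\begin{equation}\label{eq:frame}
  u_j^+v_j^+,\qquad u_j^-v_j^-,\qquad v_0
\end{equation}
by an invertible matrix of functions of $A$ and $u_0$. In particular, $\Delta$ is a unit times $\prod_jp_j$ on $\fc^\circ$.

\begin{lem}\label{lem:Delta}
Every component of the divisor $\Delta=0$ meets $\fc^\circ$.
\end{lem}

\begin{proof}
Let $x_i$ and $a_j$ be the eigenvalues of $x$ and $A$ in the defining representations, taken up to sign in the orthogonal cases. Put $\Delta'=\prod(x_i-a_j)$ in type $A$ and $\Delta'=\prod(x_i^2-a_j^2)$ otherwise. This polynomial is square-free, and each component of its zero set meets $\fc^\circ$. There $\det(a_j-x)$ is a unit times $p_j$. Hence $\Delta'$ divides $\Delta$. Both have degree $\sum d_a$, namely $n(n+1)$, $2n^2$ or $2n(n+1)$.
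\end{proof}

\subsection{Invariants on arcs}
We give $V^0(\fg)$ the PBW filtration and place all of $\cF(\fp)$ in degree zero. Then $\gr K^0$ lies in the vertex superalgebra
\[
  \cC=\bigl(\Fun(\cJ\fg)\otimes\cF(\fp)\bigr)^{\fh[t]}.
\]
Its elements are equivariant polynomial maps $\cJ\fg\to\cF(\fp)$. The fermions keep their Clifford relations in $\cC$, and the proof below depends on this. Let $\zeta_a\in\cC$ be the fermion attached to $c_a$. At an arc $x(t)$, the field $\zeta_a(z)$ becomes the fermion field contracted with $c_a(x(z))$.

\begin{prp}\label{prp:C}
The ordered monomials in the creation modes of the $\zeta_a$ form a basis of $\cC$ over $\Fun(\cJ\fc)$. In particular, $\ch\cC=\chi$.
\end{prp}

\begin{proof}
Let $\cC'$ be their span. It is stable under all modes of the $\zeta_a$, because the inner products $(c_a,c_b)$ lie in $\Fun(\fc)$.

Suppose $\Delta(x(0))\ne0$. Then the $c_a(x(z))$ form a basis of $\fp[[z]]$, so the monomials evaluate to a basis of $\cF(\fp)$. Thus $\cC'$ is free. Also $H$ acts freely on $\{\Delta\ne0\}\subset\fg$, which is therefore an $H$-torsor over $\{\Delta\neq0\}\subset\fc$. The coefficients of an element of $\cC$ in our basis are invariant, so they descend to arcs in the base. Hence $\cC\subset\cC'[\Delta^{-1}]$.

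It remains to remove the denominators. Let $g$ be an irreducible factor of $\Delta$, and suppose that $\varphi\in\cC'$ vanishes at all arcs with $g(x(0))=0$. We claim that $\varphi\in g\,\cC'$. It suffices to show that $\varphi$ is zero in the fiber $\cC'_y$ for a dense set of arcs $y$ in $\fc$ with $g(y(0))=0$. By Lemma~\ref{lem:Delta}, we may assume that $y(0)\in\fc^\circ$, that $p_1(t)$ has a simple zero, and that the other $p_j(t)$ are units.

Use the frame \eqref{eq:frame}. Then $\cC'_y$ is the module induced from the isotropic subspace $L=\C^r[[z]]$ to the Clifford algebra of $\C^r(\!(z)\!)$. The form is the residue of the Gram matrix of \eqref{eq:frame}. Let $\vartheta^\pm$ be $z^{-1}$ times the two frame vectors with $j=1$. Since $p_1$ has a simple zero, $L^\perp/L$ is the hyperbolic plane spanned by $\vartheta^+$ and $\vartheta^-$. Hence $\cC'_y$ is the direct sum of two irreducible Fock modules, generated by $\vartheta^+\vac$ and $\vartheta^-\vac$.

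The arc $y$ has two lifts to $\fg$ that differ only in $(u_1^+,u_1^-)$, which is $(1,p_1)$ for one and $(p_1,1)$ for the other. Evaluation at either lift is a nonzero map of Clifford modules $\cC'_y\to\cF(\fp)$. The first kills $\vartheta^-\vac$ and the second kills $\vartheta^+\vac$. So their kernels are the two summands, which intersect trivially. Since $\varphi$ lies in both kernels, it is zero in $\cC'_y$.
\end{proof}

\begin{thm}\label{thm:flat}
We have $K^R/kK^R=K^0$ and $\gr K^0=\cC$. The center of $K^0$ is $\fz:=\fz(\fg)\otimes\fz(\fh)$.
\end{thm}

\begin{proof}
By \eqref{eq:semicont}, Lemma~\ref{lem:char} and Proposition~\ref{prp:C}, we have $\chi\le\ch K^0\le\ch\cC=\chi$. This proves the first two claims.

The algebra $\fz$ maps to the center of $K^0$, and its symbols fill $\Fun(\cJ\fc)$ \cite{FF,Fre}. Conversely, the symbol of a central element is killed by the annihilation modes of all $\zeta_a$. Its value at a generic arc is therefore a multiple of $\vac$, so it lies in $\Fun(\cJ\fc)$.
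\end{proof}

\section{Free field realization}

We embed $K^k$ into chiral differential operators on $G$ tensored with fermions. Restriction to an open orbit will then give the free field realization.

\subsection{The open orbit and its boundary}
The group $G\times H$ acts on $G$ by $(g,h)\cdot y=hyg^{-1}$.

\begin{lem}\label{lem:colors}
The group $B$ has a free open orbit $U\subset G$. For each $i$ there is a $B$-stable open set $U_i\supset U$ of the form
\[
  U_i\simeq(B\times\A^1)/\Gm,\qquad(b\,\alpha_i(s),\gamma)\sim(b,s\gamma).
\]
\end{lem}

\begin{proof}
By the branching law, $\Fun(G)$ is multiplicity free, so $B$ has an open orbit $U$. With a suitable choice of signs and order for $\varepsilon_i$ and $\delta_j$, the characters of the regular $B$-semi-invariants are the lattice points in the cone $\alpha_i\ge0$. They generate the character lattice of $T$. The stabilizer of a point of $U$ is therefore unipotent. It is trivial because $\dim B=\dim G$.

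We now use the rank one analysis of \cite{Lun}. The complement of the affine set $U$ is a union of prime divisors, called colors. No color is stable under $G\times H$, so each meets $P_\beta U$ for some minimal parabolic $P_\beta$. We have $P_\beta U=P_\beta/S$, where $S$ acts on $B\backslash P_\beta=\mathbb P^1$ with a free open orbit. Hence $S$ is $\mathbb G_a$ or $\Gm$.

If $S=\mathbb G_a$, the valuation of the color on semi-invariants is proportional to the coroot $\beta^\vee$. If $S=\Gm$, the color corresponds to a fixed point in $\mathbb P^1$. Taking it as base point, we may assume $S\subset T$. The affine line around it gives an open set $(B\times\A^1)/S$, and the valuation of the color is the primitive cocharacter $S\to T$.

The valuations of the colors cut out the cone of regular semi-invariants. So each $\alpha_i$ is a positive multiple of one of them. Since $\alpha_i$ is primitive and is not proportional to a coroot, the lemma follows.
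\end{proof}

Identify $T_yG$ with $\fg$ by $v\mapsto vy$. For $y\in U$ and $v\in\fp$ there is a unique $(x,x')\in\fb$ with $v=x'-\Ad_yx$. Let $\Theta_y(v)\in\ft$ be its class modulo $\fn$. Since $x'\perp v$, we have $(x,x)=(x',x')+(v,v)$. Thus
\[
  \Theta_y\colon\bigl(\fp,(\,,)\bigr)\longrightarrow\bigl(\ft,\langle\,,\rangle\bigr)
\]
is an isometry. It is bijective because both sides have dimension $r$. The maps $y\mapsto\Theta_y^{-1}(x)$, for $x\in\ft$, are exactly the $B$-equivariant maps $U\to\fp$.

\subsection{Chiral differential operators}
Let $A$ be a connected linear algebraic group, with an invariant form $\kappa$ on its Lie algebra $\fa$. The algebra $\cD_A$ of chiral differential operators is generated by $\Fun(A)$ and by left currents of level $\kappa$. It equals $U(\fa_{<0})\otimes\Fun(\cJ A)$ as a vector space, and it localizes to a sheaf on $A$. The commutant of the left currents is the affine vertex algebra of the right currents, of level $2\kappa_c(\fa)-\kappa$, and conversely \cite{AG}.

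\begin{lem}\label{lem:decouple}
Let $\cD_A\to\cA$ be a homomorphism of nonnegatively graded vertex superalgebras. Suppose that the zero modes of the left currents integrate to an algebraic action of $A$ on $\cA$. Then $\cA$ is the tensor product of $\cD_A$ and its commutant.
\end{lem}

\begin{proof}
By \cite{ACM}, $\cA$ is induced from the space of vectors killed by all weight-lowering modes of $\cD_A$. This space is a module over the ordinary differential operators on $A$. It is $A$-equivariant, so it is $\Fun(A)$ tensored with its invariants. These invariants form the commutant.
\end{proof}

Take $\cD_G$ with left currents $V^k(\fg)$, and put $\cU=\cD_G\otimes\cF(\fp)$. The right $\fg$-currents and the diagonal $\fh$-currents define an action of $\widehat\fd$ on $\cU$, at level $\kappa_c(\fd)-k\langle\,,\rangle$. Its commutant in $\cU(G)$ is $K^k$.

For $x\in\ft$, let $\psi(x)\in\cU(U)$ be the fermion attached to $y\mapsto\Theta_y^{-1}(x)$. These elements generate $\cF(\ft)$. They commute with the functions and with the $\fb$-currents, which generate $\cD_B$. Comparing PBW bases gives
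\[
  \cU(U)=\cD_B\otimes\cF(\ft).
\]
On $\fb$ we have $\kappa_c(\fd)=2\kappa_c(\fb)$, so the right $\fb$-currents have level $k\langle\,,\rangle$. Thus $\cU(U)^{\fb[t]}$ is the tensor product of $\cF(\ft)$ with the affine vertex algebra of $\fb$ at this level. Its quotient by the ideal generated by the right $\fn$-currents is $\Pi^k$.

\begin{dfn}
The \emph{free field homomorphism} is the composition
\[
  \mu_k\colon K^k=\cU(G)^{\fd[t]}\longrightarrow\cU(U)^{\fb[t]}\longrightarrow\Pi^k .
\]
\end{dfn}

It is defined over $R$. It does not depend on the base point of $U$, because $B$ acts trivially on $\fb/\fn$.

\begin{prp}\label{prp:inj}
The homomorphism $\mu_0$ is injective. Hence $\mu_R$ is injective, with saturated image.
\end{prp}

\begin{proof}
Filter $\cU(U)$ by the number of currents, with functions and fermions in degree zero. Fix $y\in U$, so that $\fg\simeq T_y^*G\simeq\fb^*$. The symbol of $\mu_0$ restricts a map $\cJ\fg\to\cF(\fp)$ to arcs in the subspace $\fn^\perp\subset\fb^*$. The composition $\ft^*=\fn^\perp\to\fc$ is, up to signs, the quotient by the Weyl group. So it is dominant. The basis of Proposition~\ref{prp:C} stays independent wherever $\Delta\neq0$. Therefore the restriction is injective on $\cC$.
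\end{proof}

\subsection{A formula for $\mu_k$}
Choose a base point and write $U=N\times T$. By Lemma~\ref{lem:decouple}, $\cD_B=\cD_N\otimes\cD_T$, where $\cD_N$ is a $\beta\gamma$ system. For $x\in\ft$, let $J_N(x)\in\cD_N$ be the quadratic current that generates conjugation by $x$.

The left current of $x$ is $J_N(x)+J(x)$, where $J(x)$ is the left current of $\cD_T$. Indeed, the zero mode of the left current minus $J_N(x)$ kills $\cD_N$. Its first mode sends a root current to a function on $N$ of the same $T$-weight, and there is no such nonzero function.

Let $\eta\colon\cD_N\to\C$ be the projection onto conformal weight zero and $T$-weight zero.

\begin{lem}\label{lem:eta}
The homomorphism $\mu_k$ is the restriction of $\eta\otimes1\colon\cU(U)\to\cD_T\otimes\cF(\ft)$, where the $j(x)$ are identified with the right currents of $\cD_T$.
\end{lem}

\begin{proof}
On the commutant of the left $\fn$-currents in $\cD_N$, the map $\eta$ is the augmentation. So $\eta\otimes1$ is a homomorphism on $\cU(U)^{\fb[t]}$, and its image commutes with $J(\ft)$. It sends the right current of $x\in\fb$ to an element of weight one that commutes with $J(\ft)$ and $\cF(\ft)$, and that acts on $\Fun(T)$ as the class of $x$ in $\ft$. The only such element is $j(x\bmod\fn)$.
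\end{proof}

\section{Screening operators}

Elements of $K^k$ are regular across each boundary divisor $U_i\setminus U$. In this section we show that this regularity is a screening condition.

\begin{thm}\label{thm:screening}
For generic $k$ we have $\mu_k(K^k)=\bigcap_{i=1}^r\ker S_i$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:lift} and \ref{lem:char} and Proposition~\ref{prp:inj}, both sides have character $\chi$. So it suffices to fix $i$ and show that $S_i\mu_k=0$.

\emph{The local algebra.}
Write $T=T'\times\alpha_i(\Gm)$. By Lemma~\ref{lem:colors}, $U_i=N\times T'\times\A^1$. The coordinate $\gamma$ on $\A^1$ is the character of $T$ that is trivial on $T'$ and pairs to $1$ with $\alpha_i$. The $NT'$-equivariant maps $U_i\to\fp$ that are constant along $\A^1$ define free fermions $\cF'\simeq\cF(\fp)$. We apply Lemma~\ref{lem:decouple} to $N$ and to $T'$, and split off these fermions:
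\[
  \cU(U_i)=\cD_N\otimes\cD_{T'}\otimes\cF'\otimes\cA,\qquad\cA_0=\C[\gamma].
\]
Take a weight one element whose zero mode is $\partial/\partial\gamma$. Project it to $\cA$, evaluating functions on $NT'$ at the identity, and take a $T$-weight component. This gives $\beta\in\cA_1$ with $\beta_{(0)}\gamma=1$ and with the $T$-weight of $\gamma^{-1}$. Then $\beta_{(1)}\beta\in\C[\gamma]$ vanishes for weight reasons, and $\beta_{(0)}\beta=0$ by skew-symmetry.

The algebra $\cU(U_i)$ is generated by functions, fermions, and any lifts of a frame of vector fields. Hence $\cA$ is the $\beta\gamma$ system generated by $\beta$ and $\gamma$. By Lemma~\ref{lem:eta},
\begin{equation}\label{eq:local}
  \mu_k(K^k)\subset\cD_{T'}\otimes\cF'\otimes\cA\subset\cD_{T'}\otimes\cF'\otimes\cA[\gamma^{-1}]=\cD_T\otimes\cF(\ft).
\end{equation}

\emph{The fermion $\psi(\alpha_i)$.}
The $H$-component of $\alpha_i$ is some $\pm\delta_j$. It acts on $\fp$ with weights $1,-1,0,\dots,0$. Let $b,c\in\cF'$ be the two fermions of nonzero weight, named so that $\gamma b$ is $T$-invariant. Then $\cF(\ft)$ is generated by $\gamma b$, $\gamma^{-1}c$ and the fermions of weight zero.

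Write $\gamma b=\psi(x)$. The corresponding vector field on $U_i$ vanishes along $\gamma=0$. A character $\omega$ of $T$ that is trivial on $\alpha_i$ is an invertible function on $U_i$. Its logarithmic derivative along this vector field is the constant $\omega(x)$, which must therefore be zero. So $x$ is a multiple of $\alpha_i$, and after rescaling
\[
  \psi(\alpha_i)=\gamma b .
\]

\emph{The boson $j(\alpha_i)$.}
We bosonize as in \cite{FMS}. Take orthogonal Heisenberg currents $\phi,\sigma,\tau$ of norms $1,1,-1$, and put
\[
  b=e^{\phi},\qquad c=e^{-\phi},\qquad\gamma=e^{\sigma+\tau},\qquad\beta=-\sigma e^{-\sigma-\tau},
\]
where $e^\phi$ abbreviates $e^{\int\phi}$. The current $\alpha=-\phi-\tau$ is a combination of $bc$ and $\beta\gamma$. It has norm zero, it commutes with $\cF(\ft)$ and $\cD_{T'}$, and $\alpha_{(0)}\gamma=\gamma$.

The current $J(\alpha_i)+\alpha$ commutes with $\beta,\gamma,b,c$. Indeed, its zero mode kills them, and its first mode kills $\beta$ because no polynomial in $\gamma$ has the $T$-weight of $\gamma^{-1}$. So it commutes with $\alpha$. As $\alpha$ has norm zero, $\alpha$ commutes with all of $J(\ft)$. These properties characterize a right current, and we conclude that
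\[
  j(\alpha_i)=\alpha .
\]

\emph{Conclusion.}
We have $\sigma=(\phi+\sigma+\tau)+\alpha$, and the two summands are orthogonal. Therefore
\[
  e^\sigma(z)=\psi(\alpha_i)(z)\,e^{\int j(\alpha_i)}(z).
\]
The residue of $e^\sigma(z)$ kills $\beta$, $\gamma$, $\cF'$ and $\cD_{T'}$. By \eqref{eq:local}, it kills $\mu_k(K^k)$.
\end{proof}

\section{Identification with super opers}

We now let $k$ tend to zero in Theorem~\ref{thm:screening}. The super Miura transformation $\cP\to\overline\Pi^R/k$ preserves Poisson brackets, being the limit of the Miura map. Definition~\ref{dfn:Cl}, applied to $\overline\Pi^R/k$, produces $\Pi^0$. So there is an induced homomorphism
\[
  m\colon\Cl(\fs)\longrightarrow\Pi^0 .
\]
Explicitly, $m(w_a)$ is the part of the Miura transform of $w_a$ that contains no fermions. Likewise $m(\xi_a)$ is the part of the transform of $\xi_a$ that is linear in the fermions, with $\bar\psi$ replaced by $\psi$.

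\begin{lem}\label{lem:m}
The map $m$ is injective, and $\ch\Cl(\fs)=\chi$.
\end{lem}

\begin{proof}
Consider operators $\nabla$ and gauge transformations that are independent of $z$. Let $x\in\ft$ be regular for $\fs$. At $D+f+\theta x$, the infinitesimal gauge action is
\[
  y_0+\theta y_1\longmapsto y_1\pm[f,y_0]+\theta\bigl([x,y_0]\pm[f,y_1]\bigr).
\]
Modulo $\ft[\theta]$, this is an automorphism of $\fn_\fs[\theta]$, since $\ad x$ is invertible on $\fn_\fs$ and $\ad f$ lowers the height. Hence the map from $\ft$-valued operators to the slice is \'etale at this point.

Filter $\Pi^0$ by the degree in the bosons. By the previous paragraph, the symbols of the $m(w_a)$ are algebraically independent polynomials on $\ft$. The symbols of the $m(\xi_a)$ are fermions attached to polynomial maps $\ft\to\ft$ that form a basis at a generic point. As in the proof of Proposition~\ref{prp:C}, all ordered monomials in these symbols and their derivatives are linearly independent. Thus the image of $m$ has character at least $\chi$, while $\ch\Cl(\fs)\le\chi$.
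\end{proof}

\begin{thm}\label{thm:main}
The images of $\mu_0$ and $m$ coincide. The resulting isomorphism $K^0\simeq\Cl(\fs)$ restricts to the Feigin--Frenkel isomorphism $\fz\simeq\Fun(\Op_{\fs_0})$, up to $-w_0$ on each factor.
\end{thm}

\begin{proof}
Adjoin $k^{1/2}$ to $R$. By Proposition~\ref{prp:inj} and Theorem~\ref{thm:screening}, the image of $K^R$ is the whole joint kernel of the $S_i$ in $\Pi^R$.

By Lemma~\ref{lem:lift}, the Miura transforms of $w_a$ and $\xi_a$ lift to elements $\tilde w_a$ and $\tilde\xi_a$ of $\overline\Pi^R$ in this kernel. Substitute $\bar\psi=k^{1/2}\psi$. Since $\tilde\xi_a$ is odd, both $\tilde w_a$ and $k^{-1/2}\tilde\xi_a$ lie in $\Pi^R$. Their values at $k=0$ are $m(w_a)$ and $m(\xi_a)$. Hence $m(\Cl(\fs))\subset\mu_0(K^0)$. Both sides have character $\chi$, by Lemma~\ref{lem:m} and Theorem~\ref{thm:flat}, so they are equal.

The subalgebra $\Fun(\Op_{\fs_0})$ is central and has the character of $\fz$. By Theorem~\ref{thm:flat}, it corresponds to $\fz$. Inside $\cU(G)$, the algebra $\fz$ is the center of the affine vertex algebra of $\fd$; the left and right copies of $\fz(\fg)$ differ by $-w_0$ \cite{FG04}.

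The functional $\eta$ kills the images of the negative modes of the $\fn$-currents and of $J_N(\ft)$. So by Lemma~\ref{lem:eta}, $\mu_0|_\fz$ is the affine Harish-Chandra projection, written in the currents $J=-j$. This projection is the Feigin--Frenkel isomorphism followed by the Miura transformation \cite[Chapter~8]{Fre}. The restriction of $m$ to $\Fun(\Op_{\fs_0})$ is also a Miura transformation, and it has the same image. The simple roots used in the two agree up to a sign on each factor, which accounts for $-w_0$.
\end{proof}

\section{Branching of Weyl modules}

We finally turn to modules. Let $\V_\lambda$ be the Weyl module at the critical level induced from $E_\lambda$, and put
\[
  M=\Hom_{\widehat\fh}\bigl(\V_\mu,\V_\lambda\otimes\cF(\fp)\bigr)=\Hom_{\widehat\fd}\bigl(\V_\nu,\cU(G)\bigr),\qquad\nu=(\lambda^*,\mu).
\]
The second equality holds because, for the right currents, $\Hom_{\fg[t]}(E_\lambda^*,\cD_G)=\V_\lambda$ \cite{AG}. The space $M$ is a graded $K^0$-module.

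Let $M'\subset M$ be the submodule of homomorphisms that lift to $R$. At generic level all the modules involved are sums of Weyl modules, so
\begin{equation}\label{eq:Mprime}
  \ch M'=\ch\Hom_H\bigl(E_\mu,E_\lambda\otimes S(\fp_{<0})\otimes\cF(\fp)\bigr).
\end{equation}
This is nonzero, because $\fp$ is faithful and self-dual.

\begin{fct}[{\cite{FG06,FG10}}]\label{fct:FG}
The center of the completed enveloping algebra of $\widehat\fd$ maps onto $\End\V_\nu=\Fun(\Op^\nu)$. This is a positively graded polynomial ring, with character
\[
  (q)_\infty^{-r}\prod_{\beta>0}\bigl(1-q^{(\nu+\rho)(\beta^\vee)}\bigr).
\]
The Hamiltonian vector fields of elements of the kernel are tangent to $\Op^\nu$ and span its tangent spaces.
\end{fct}

The last assertion can be seen from the Poisson tensor recalled in Section~2. A tangent vector to $\Op^\nu$ is a regular variation of a regular connection. It therefore equals $\nabla s$ with $s$ regular, and such an $s$ is conormal to $\Op^\nu$.

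\begin{lem}\label{lem:free}
The modules $M$, $M'$ and $M/M'$ are free over $\Fun(\Op^\nu)$.
\end{lem}

\begin{proof}
Each generator $a$ of $\fz$ has two lifts to $\cU(G)$ over $R$. One lift $\hat a$ lies in the affine vertex algebra of $\fd$. By Theorem~\ref{thm:flat}, another lift $\tilde a$ lies in $K^R$.

Let $F$ be a polynomial in the modes of the generators that acts by zero on $\V_\nu$. Order its factors, and substitute the two lifts to get operators $\hat F$ and $\tilde F$. Then $\tilde F-\hat F=kF'$ on $\cU(G)$, and $\hat F=kF''$ on the Weyl module over $R$. At $k=0$, define
\[
  \partial_F\varphi=F'\circ\varphi+\varphi\circ F''\qquad(\varphi\in M).
\]
For $x\in\widehat\fd$, write $[x,\hat F]=kX$ in the completed enveloping algebra. Since $\tilde F$ commutes with $x$, we have $[x,F']=-X$ and $[x,F'']=X$. Thus $\partial_F\varphi\in M$.

The same computation for a central $x$ shows that $\partial_F$ satisfies the Leibniz rule with respect to the Hamiltonian vector field of $F$, up to sign. If $\varphi$ lifts to $R$, then $k^{-1}\tilde F\varphi$ is a lift of $\partial_F\varphi$. So $\partial_F$ preserves $M'$.

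Now take a minimal homogeneous generating set of one of the three modules. Suppose there is a nontrivial relation, and choose one whose coefficients vanish to the least order at the origin of $\Op^\nu$. This order is positive by minimality of the generators. By Fact~\ref{fct:FG}, applying a suitable $\partial_F$ lowers it. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:branching}
The module $M$ is free over $\Fun(\Op^\nu)$, and all its fibers are irreducible over $K^0\simeq\Cl(\fs)$. Moreover $M=M'$, and $H^i(\fh[t],\fh;E_\mu^*\otimes\V_\lambda\otimes\cF(\fp))=0$ for $i>0$.
\end{thm}

\begin{proof}
Put $E=E_\lambda\otimes E_\mu^*$ and $d=\sum_ad_a$. We compare two estimates of $\ch M/\chi$ as $q\to1^-$.

\emph{An upper bound.}
The PBW filtration embeds $\gr M$ into the space of equivariant maps $\cJ\fg\to E\otimes\cF(\fp)$. Since $H$ acts freely on $\{\Delta\ne0\}$, there are $\dim E$ homogeneous covariants $\fg\to E^*$ that form a basis at a generic point. Pairing with their values at $x(0)$ embeds $\gr M$ into $\dim E$ shifted copies of $\cC$. By Proposition~\ref{prp:C},
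\begin{equation}\label{eq:upper}
  \limsup_{q\to1^-}\ \ch M/\chi\le\dim E .
\end{equation}

\emph{The fiber at the origin.}
Let $M_0$ be this fiber. It is nonzero, graded, and bounded below. Each central field acts on it as a scalar times a power of $z$. By Theorem~\ref{thm:main}, the modes $\xi_{a,s}$, for $s\in\Z+\frac12$, satisfy
\[
  [\xi_{a,s},\xi_{b,s'}]=\delta_{s+s',0}\,P_{ab}(s),\qquad P_{ab}(s)=C_{ab}s^{d_a+d_b}+\text{lower terms}.
\]
By \eqref{eq:nondeg}, the polynomial $\det P(s)$ has degree $2d$. Also $P(-s)$ is the transpose of $P(s)$. Hence
\[
  d':=\sum_{s>0}\bigl(r-\rk P(s)\bigr)\le d .
\]
Choose a graded complement to the radical of this form. As a module over its Clifford algebra, $M_0$ is the Fock module tensored with a nonzero graded space $Q$. By Lemma~\ref{lem:free},
\[
  \ch M=\ch\Fun(\Op^\nu)\cdot\ch Q\cdot\prod_{s>0}(1+q^s)^{\rk P(s)}.
\]
The last product is $\prod_{s>0}(1+q^s)^r$ with $d'$ factors removed. The numerator of $\chi$ is the same product with $d$ factors removed. By Fact~\ref{fct:FG} and the Weyl dimension formula, $\ch\Fun(\Op^\nu)/\ch\fz$ tends to $\dim E$. Thus
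\[
  \ch M/\chi\longrightarrow\dim E\cdot\dim Q\cdot2^{d-d'} .
\]
Now \eqref{eq:upper} forces $\dim Q=1$ and $d'=d$. So $M_0$ is a single Fock module, and it is irreducible.

\emph{The other fibers.}
Any other fiber is filtered by weight, compatibly with the modes. By freeness, its associated graded module is $M_0$. Hence it is irreducible too.

\emph{Vanishing.}
Since $M/M'$ is free, the fiber of $M'$ at the origin is a nonzero submodule of $M_0$. Therefore $M'=M$.

This holds for every $\mu$. By \eqref{eq:Mprime}, the $t\fh[t]$-invariants of $\V_\lambda\otimes\cF(\fp)$ then have the graded $H$-character of $E_\lambda\otimes S(\fp_{<0})\otimes\cF(\fp)$. A graded $H$-equivariant projection onto these invariants embeds $\V_\lambda\otimes\cF(\fp)$ into the module coinduced from them, from $\fh$ to $\fh[t]$. The two modules have the same character, so they are equal. A coinduced module has no higher relative cohomology, also after tensoring with $E_\mu^*$.
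\end{proof}

\end{document}
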